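\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{setting*}{Setting}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfTbar}{\overline{\mathbf{T}}{}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calTbar}{\overline{\mathcal{T}}{}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\tmu}{\widetilde{\mu}}
\DeclareMathOperator{\Var}{Var}

\title[Stability under mixtures: a short proof]
{A short proof of the stability under mixtures of transportation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
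Adamczak, Kutek, and Strzelecki showed that Talagrand's inequality $\bfT_2$
passes from the components of a mixture to the mixture, provided that their
pairwise chi-squared divergences are bounded by some $M<\infty$. We give a
short proof which uses only convexity of the transport cost, the triangle
inequality, and the chain rule for entropy. It works on any Polish space and
multiplies the constant by $1+2M$, which is the optimal order. The same
argument gives their results on $\bfTbar_2^-$ and $\bfT_1$ with smaller
constants, and the stability of $\bfTbar_2^+$, which they left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal and motivation}

Transport--entropy inequalities describe concentration of measure, and many
distributions met in probability and statistics are mixtures of simpler ones.
It is therefore useful to know when such an inequality survives mixing.
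Adamczak, Kutek, and Strzelecki~\cite{AKS} recently found sufficient
conditions for three inequalities, by three different methods. The goal of
this note is to prove their first main theorem, on Talagrand's inequality
$\bfT_2$, by an elementary argument. The argument also yields the other two.

The results are formulated precisely in Section~\ref{sec:results}. The whole
proof for $\bfT_2$ is in Section~\ref{sec:T2}. Sections~\ref{sec:weak}
and~\ref{sec:T1} adapt it to weak transportation inequalities and to $\bfT_1$.

\subsection{Mixtures}

\begin{setting*}
Throughout, $(E,d)$ is a Polish space, $(\Theta,\mathfrak{M},m)$ is a
probability space, and $\{\mu_\theta\}_{\theta\in\Theta}$ are Borel
probability measures on $E$, called the \emph{components}, with
$\theta\mapsto\mu_\theta(A)$ measurable for each Borel set $A$. We study
\[
\mu \coloneqq \int_\Theta \mu_\theta\,dm(\theta).
\]
By \emph{a mixture of the components} we mean a measure of this form in which
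$m$ may be replaced by any probability measure on $\Theta$.
\end{setting*}

\subsection{State of the art}

Functional inequalities for mixtures were studied by Chafa\"i and
Malrieu~\cite{CM}. Bardet, Gozlan, Malrieu, and Zitt~\cite{BGMZ} used the
chi-squared divergence between components to get a dimension-free Poincar\'e
inequality for Gaussian convolutions of compactly supported measures. Chen,
Chewi, and Niles-Weed~\cite{CCN} proved that both the Poincar\'e and the
log-Sobolev inequality are stable when these divergences are bounded. For
transport--information inequalities see~\cite{NW}.

The proof for $\bfT_2$ in~\cite{AKS} goes through functional inequalities. It
applies, in both directions, the theorem of Gozlan, Roberto, and
Samson~\cite{GRS11} that $\bfT_2$ is equivalent to a log-Sobolev inequality
for semi-convex functions. In between, it uses a refinement of an entropy
estimate from~\cite{CCN} and a Poincar\'e inequality for the mixture. For the
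weak inequality $\bfTbar_2^-$, the proof in~\cite{AKS} reduces to finite
$\Theta$ and builds a coupling of five random variables. For $\bfT_1$ it uses
the integral criterion of~\cite{DGW,BV}.

\subsection{Overview of new results}

\begin{maintheorem}[stability of $\bfT_2$ under mixtures]\label{thm:short}
If every component satisfies $\bfT_2$ with constant $C$, and
$\chi^2(\mu_\theta\,\|\,\mu_{\theta'})\le M$ for all $\theta,\theta'$, then
$\mu$ satisfies $\bfT_2$ with constant $C(1+2M)$.
\end{maintheorem}

We transport a measure $\nu$ to $\mu$ in two stages. The first acts inside
each component and ends at a mixture $\tmu$ with the wrong weights. The second
corrects the weights. For the second stage we write $\tmu$ as a mixture,
\emph{with the right weights}, of perturbed components
$(1-p)\mu_\theta+p\rho$, and apply $\bfT_2$ for $\mu_\theta$ once more. The
chi-squared divergence of such a perturbation is quadratic in $p$, and the mean
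of $p^2$ is controlled by the entropy of the weights.

The intermediate measure $\tmu$ and the accompanying splitting of entropy come
from the proof of the weak inequality in~\cite[Theorem~2.6]{AKS}. That proof
also uses Marton's inequality~\cite[Lemma~3.2]{Marton} for the weights, and
our bound on the mean of $p^2$ is a form of that inequality. What is new here
is the second application of $\bfT_2$, to the perturbed components. It makes
the scheme work for the classical transport cost, so that no functional
inequality is needed.

The same two stages give the following:
\begin{itemize}
\item stability for non-quadratic costs (Corollary~\ref{cor:Tc});
\item stability of $\bfTbar_2^-$ and of $\bfTbar_2^+$
(Theorem~\ref{thm:weak}); the latter answers the question at the end
of~\cite[Section~2.3]{AKS};
\item stability of $\bfT_1$ (Theorem~\ref{thm:T1}).
\end{itemize}
We do not revisit the remaining results of~\cite{AKS}, such as those on
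log-Sobolev inequalities.

\section{Results}\label{sec:results}

\subsection{Basic definitions}

We write $\alpha(h)=\int h\,d\alpha$. For probability measures
$\rho\ll\sigma$ with $r=d\rho/d\sigma$, put
\[
H(\rho\,|\,\sigma)\coloneqq\sigma(r\log r),\qquad
\chi^2(\rho\,\|\,\sigma)\coloneqq\sigma\bigl((r-1)^2\bigr).
\]
Both are $+\infty$ if $\rho\not\ll\sigma$. With infima over all pairs $(X,Y)$
such that $X\sim\alpha$ and $Y\sim\beta$, put
\[
\calT_2(\alpha,\beta)\coloneqq\inf\tfrac12\EE\, d(X,Y)^2,\qquad
W_1(\alpha,\beta)\coloneqq\inf\EE\, d(X,Y).
\]
The normalizations are those of~\cite{AKS}.

\subsection{Stability of \texorpdfstring{$\bfT_2$}{T2} and related inequalities}

A probability measure $\sigma$ satisfies $\bfT_2$ with constant $C$ if
$\calT_2(\nu,\sigma)\le CH(\nu\,|\,\sigma)$ for all probability measures
$\nu$. Here is Theorem~\ref{thm:short} in full.

\begin{theorem}[main result]\label{thm:T2}
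Assume that each $\mu_\theta$ satisfies $\bfT_2$ with constant $C$ and that
\[
M\coloneqq\sup_{\theta,\theta'\in\Theta}
\chi^2(\mu_\theta\,\|\,\mu_{\theta'})<\infty .
\]
Then, for every probability measure $\nu$ on $E$,
\[
\calT_2(\nu,\mu)\le C(1+2M)\,H(\nu\,|\,\mu).
\]
\end{theorem}

This contains~\cite[Theorem~2.1]{AKS}, where $E=\RR^d$ and the factor is
$16+\frac12(2+M)\log(1+M)$. Indeed, with $x=1+M$, the tangent line bound
$x\log x\ge4x-e^3$ gives
\[
16+\tfrac12(2+M)\log(1+M)\ge 16+2x-\tfrac12e^3>2x-1=1+2M .
\]
Linear growth in $M$ cannot be avoided, see Appendix~\ref{sec:example}.

Since the metric is arbitrary, we also recover~\cite[Theorem~2.3]{AKS}, again
with a smaller constant. For a cost $c$ on $\RR^d$, the inequality $\bfT_c$ is
defined as $\bfT_2$, with $c(X-Y)$ in place of $\frac12d(X,Y)^2$.

\begin{corollary}\label{cor:Tc}
Let $a\colon\RR\to[0,\infty)$ be even, convex, and $C^1$, with $a(t)=t^2/2$
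on some interval $[0,t_0]$, $t_0>0$, and with $a'$ concave on $[0,\infty)$.
Let $c(x)=\sum_{i=1}^da(x_i)$. Then Theorem~\ref{thm:T2} holds on $\RR^d$ for
$\bfT_c$, with the same constant $C(1+2M)$.
\end{corollary}

\subsection{Stability of weak transportation inequalities}

Let $E=\RR^d$, and let $\mathcal{P}_1$ be the set of probability measures with
finite first moment. Following~\cite{GRST}, for
$\alpha,\beta\in\mathcal{P}_1$ put
\[
\calTbar_2(\beta\,|\,\alpha)\coloneqq
\inf_{X\sim\alpha,\;Y\sim\beta}\tfrac12\EE\bigl|X-\EE[Y\,|\,X]\bigr|^2 .
\]
A measure $\sigma\in\mathcal{P}_1$ satisfies $\bfTbar_2^-$, respectively
$\bfTbar_2^+$, with constant $C$ if for all $\nu\in\mathcal{P}_1$,
\[
\calTbar_2(\sigma\,|\,\nu)\le CH(\nu\,|\,\sigma),
\qquad\text{respectively}\qquad
\calTbar_2(\nu\,|\,\sigma)\le CH(\nu\,|\,\sigma).
\]

\begin{theorem}\label{thm:weak}
Assume that the components belong to $\mathcal{P}_1$ and that
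\[
D\coloneqq\sup_{\theta,\theta'\in\Theta}
\calTbar_2(\mu_\theta\,|\,\mu_{\theta'})<\infty .
\]
If each $\mu_\theta$ satisfies $\bfTbar_2^-$ with constant $C$, then $\mu$
satisfies $\bfTbar_2^-$ with constant $C+2D$. The same holds for
$\bfTbar_2^+$.
\end{theorem}

For $\bfTbar_2^-$, the constant in~\cite[Theorem~2.6]{AKS} is
$\max\{2C,4D\}\ge C+2D$.

\subsection{Stability of \texorpdfstring{$\bfT_1$}{T1}}

A probability measure $\sigma$ on $E$ satisfies $\bfT_1$ with constant $C$ if
$W_1(\nu,\sigma)^2\le2CH(\nu\,|\,\sigma)$ for all probability measures $\nu$.

\begin{theorem}\label{thm:T1}
Fix $x_0\in E$ and let $B(\theta)\coloneqq\int_Ed(x,x_0)\,d\mu_\theta(x)$.
Assume that each $\mu_\theta$ satisfies $\bfT_1$ with constant $C$ and that
\[
N\coloneqq\inf\Bigl\{t>0:\int_\Theta e^{B^2/t^2}\,dm\le2\Bigr\}<\infty .
\]
Then $\mu$ satisfies $\bfT_1$ with constant $C+2N^2$.
\end{theorem}

The constant in~\cite[Theorem~2.15]{AKS} is
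$(N^2+4C)(1+\frac32\log2)\ge C+2N^2$.

\section{Proof of stability of \texorpdfstring{$\bfT_2$}{T2}}\label{sec:T2}

\subsection{Preliminaries}

We need two textbook facts about $\calT_2$, both true for $W_1$ as well.
First, $\sqrt{\calT_2}$ (respectively, $W_1$) satisfies the triangle
inequality~\cite[Chapter~6]{Villani}. Second, the cost is
convex~\cite[Theorem~4.8]{Villani}: for measurable families
$\alpha_\theta,\beta_\theta$ of probability measures and a probability measure
$\lambda$ on $\Theta$,
\begin{equation}\label{eq:convex}
\calT_2\Bigl(\int\alpha_\theta\,d\lambda,\int\beta_\theta\,d\lambda\Bigr)
\le\int\calT_2(\alpha_\theta,\beta_\theta)\,d\lambda .
\end{equation}

Next, if $\rho$ is a mixture of the components, then
$\chi^2(\rho\,\|\,\mu_\theta)\le M$ for every $\theta$. Indeed, this bound says
that $\rho(h)-\mu_\theta(h)\le(M\Var_{\mu_\theta}h)^{1/2}$ for all bounded
measurable $h$, a condition which is preserved by averaging over $\rho$. We
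also have $H\le\chi^2$, because $\log r\le r-1$. Hence, for $p\in[0,1]$,
\begin{equation}\label{eq:quadratic}
H\bigl((1-p)\mu_\theta+p\rho\,\big|\,\mu_\theta\bigr)
\le\chi^2\bigl((1-p)\mu_\theta+p\rho\,\big\|\,\mu_\theta\bigr)
=p^2\chi^2(\rho\,\|\,\mu_\theta)\le Mp^2 .
\end{equation}

\subsection{A lemma}\label{sec:notation}

Fix a probability measure $\nu=f\mu$ with $H(\nu\,|\,\mu)<\infty$, and let
$g(\theta)\coloneqq\mu_\theta(f)$. Then $\int g\,dm=1$, so after discarding an
$m$-null set we may assume that $g$ is finite. Put $\tm\coloneqq gm$ and
$\nu_\theta\coloneqq f\mu_\theta/g(\theta)$, with
$\nu_\theta\coloneqq\mu_\theta$ if $g(\theta)=0$. Then
\[
\nu=\int\nu_\theta\,d\tm,\qquad\text{and we define}\qquad
\tmu\coloneqq\int\mu_\theta\,d\tm .
\]
With $\psi(t)\coloneqq t\log t-t+1$, let
\[
H_0\coloneqq\int H(\nu_\theta\,|\,\mu_\theta)\,d\tm,\qquad
H_1\coloneqq H(\tm\,|\,m)=\int\psi(g)\,dm .
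\]

\begin{lemma}\label{lem:entropy}
We have $H(\nu\,|\,\mu)=H_0+H_1$ and
$\displaystyle\int\frac{(g-1)^2}{\max\{1,g\}}\,dm\le2H_1$.
\end{lemma}

\begin{proof}
For the first claim, integrate the identity
$\mu_\theta(f\log f)=g(\theta)H(\nu_\theta\,|\,\mu_\theta)
+g(\theta)\log g(\theta)$, whose terms are bounded from below, with respect to
$m$. The second follows from Taylor's formula, since $\psi(1)=\psi'(1)=0$ and
$\psi''(t)=1/t\ge1/\max\{1,g\}$ for $t$ between $1$ and $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:T2} and Corollary~\ref{cor:Tc}}

\begin{proof}[Proof of Theorem~\ref{thm:T2}]
We may assume that $H(\nu\,|\,\mu)<\infty$ and use the notation above.

\textsc{Step 1:} Transport inside the components.
By~\eqref{eq:convex} and $\bfT_2$ for $\mu_\theta$,
\[
\calT_2(\nu,\tmu)\le\int\calT_2(\nu_\theta,\mu_\theta)\,d\tm\le CH_0 .
\]

\textsc{Step 2:} Correction of the weights.
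Let $p\coloneqq(1-g)_+$ and
$\varepsilon\coloneqq\int p\,dm=\int(g-1)_+\,dm$. Let $\rho$ be a mixture of
the components with $\varepsilon\rho=\int(g-1)_+\,\mu_\theta\,dm$ (any mixture
if $\varepsilon=0$). Since $g=1-p+(g-1)_+$,
\begin{equation}\label{eq:key}
\tmu=\int\bigl((1-p(\theta))\mu_\theta+p(\theta)\rho\bigr)\,dm(\theta).
\end{equation}
Compare this with $\mu=\int\mu_\theta\,dm$. By~\eqref{eq:convex}, $\bfT_2$ for
$\mu_\theta$, \eqref{eq:quadratic}, and Lemma~\ref{lem:entropy},
\[
\calT_2(\tmu,\mu)
\le C\int H\bigl((1-p)\mu_\theta+p\rho\,\big|\,\mu_\theta\bigr)\,dm
\le CM\int(1-g)_+^2\,dm\le2CMH_1 .
\]

\textsc{Step 3:} Conclusion.
By the triangle and Cauchy--Schwarz inequalities,
\[
\calT_2(\nu,\mu)\le\bigl(\sqrt{CH_0}+\sqrt{2CMH_1}\bigr)^2
\le(C+2CM)(H_0+H_1),
\]
and $H_0+H_1=H(\nu\,|\,\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Tc}]
As in~\cite{GRS13}, we turn the cost into a metric. For $u\in[0,1]$ and
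$s\ge0$, concavity gives $a'(us)\ge ua'(s)$. Integrating,
$\sqrt{a(ut)}\ge u\sqrt{a(t)}$ for $t\ge0$. Adding the bounds for $u$ and
$1-u$ shows that $\sqrt a$ is subadditive on $[0,\infty)$. It is even and
nondecreasing on $[0,\infty)$, so it is subadditive on $\RR$. By Minkowski's
inequality, $\sqrt{2c(x-y)}$ is a metric on $\RR^d$. It equals $|x-y|$ whenever
one of the two is smaller than $t_0$, so it is complete and induces the usual
topology. For this metric, $\bfT_2$ is exactly $\bfT_c$.
\end{proof}

\section{Proof of stability of weak transportation inequalities}\label{sec:weak}

\subsection{Preliminaries}

Let $\mathcal{F}$ be the class of functions on $\RR^d$ which are convex,
Lipschitz, and bounded from below. It is preserved by the operators
\[
Q_t\varphi(x)\coloneqq\inf_y\bigl\{\varphi(y)+|x-y|^2/(2t)\bigr\},\qquad t>0.
\]
The Kantorovich duality of~\cite[Theorem~2.11]{GRST} states that, for
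$\alpha,\beta\in\mathcal{P}_1$,
\begin{equation}\label{eq:duality}
\calTbar_2(\beta\,|\,\alpha)
=t\sup_{\varphi\in\mathcal{F}}\bigl\{\alpha(Q_t\varphi)-\beta(\varphi)\bigr\}.
\end{equation}
It is given there for $t=1$, and extends to all $t>0$ because
$tQ_t\varphi=Q_1(t\varphi)$. We record three standard consequences of the
definition and of duality.

\begin{lemma}\label{lem:weak}
Let $\alpha,\beta,\gamma\in\mathcal{P}_1$.
\begin{enumerate}
\item[(a)] $\calTbar_2(\gamma\,|\,\alpha)^{1/2}
\le\calTbar_2(\gamma\,|\,\beta)^{1/2}+\calTbar_2(\beta\,|\,\alpha)^{1/2}$.
\item[(b)] Let $\alpha=\int\alpha_\theta\,d\lambda$ and
$\beta=\int\beta_\theta\,d\lambda$. If $k$ is measurable and
$\calTbar_2(\beta_\theta\,|\,\alpha_\theta)\le k(\theta)$ for
$\lambda$-almost all $\theta$, then
$\calTbar_2(\beta\,|\,\alpha)\le\int k\,d\lambda$.
\item[(c)] $\calTbar_2\bigl((1-p)\alpha+p\beta\,\big|\,\alpha\bigr)
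\le p^2\,\calTbar_2(\beta\,|\,\alpha)$ for $p\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t\in(0,1)$ we have $Q_1\varphi\le Q_{1-t}Q_t\varphi$, since
$|u+v|^2\le|u|^2/(1-t)+|v|^2/t$. Adding and subtracting $\beta(Q_t\varphi)$ and
using~\eqref{eq:duality} twice, we get
\[
\alpha(Q_1\varphi)-\gamma(\varphi)
\le\frac{\calTbar_2(\beta\,|\,\alpha)}{1-t}
+\frac{\calTbar_2(\gamma\,|\,\beta)}{t}.
\]
Take the supremum over $\varphi\in\mathcal{F}$ and the infimum over $t$.

(b) Integrate
$\alpha_\theta(Q_1\varphi)-\beta_\theta(\varphi)\le k(\theta)$ and
use~\eqref{eq:duality}.

(c) Given $X\sim\alpha$ and $Y\sim\beta$, toss an independent coin and let
$Y'=Y$ with probability $p$ and $Y'=X$ otherwise. Then
$Y'\sim(1-p)\alpha+p\beta$ and $X-\EE[Y'\,|\,X]=p\,(X-\EE[Y\,|\,X])$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}

The bound $\EE|X|\le\EE|X-\EE[Y\,|\,X]|+\EE|Y|$ shows that the first absolute
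moments of two components differ by at most $\sqrt{2D}$. So every mixture
$\rho$ of the components is in $\mathcal{P}_1$. By (b) and (c), it satisfies
the following substitute for~\eqref{eq:quadratic}:
\begin{equation}\label{eq:weak-quadratic}
\calTbar_2\bigl((1-p)\mu_\theta+p\rho\,\big|\,\mu_\theta\bigr)\le Dp^2,
\qquad p\in[0,1].
\end{equation}
Fix $\nu\in\mathcal{P}_1$ with $H(\nu\,|\,\mu)<\infty$ and keep the notation of
Section~\ref{sec:T2}. Note that $\nu_\theta\in\mathcal{P}_1$ for $\tm$-almost
all $\theta$.

\emph{The inequality $\bfTbar_2^+$.}
By (b) and the assumption, $\calTbar_2(\nu\,|\,\tmu)\le CH_0$.
By~\eqref{eq:key}, (b), \eqref{eq:weak-quadratic}, and
Lemma~\ref{lem:entropy},
\[
\calTbar_2(\tmu\,|\,\mu)\le D\int(1-g)_+^2\,dm\le2DH_1 .
\]

\emph{The inequality $\bfTbar_2^-$.}
By (b) and the assumption, $\calTbar_2(\tmu\,|\,\nu)\le CH_0$. Now exchange the
roles of $m$ and $\tm$. Let $q\coloneqq(g-1)_+/\max\{1,g\}$, and let $\rho'$ be
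a mixture of the components with $\varepsilon\rho'=\int p\,\mu_\theta\,dm$.
Since $\int q\,d\tm=\varepsilon$ and $(1-q)g+p=1$,
\[
\mu=\int\bigl((1-q(\theta))\mu_\theta+q(\theta)\rho'\bigr)\,d\tm(\theta).
\]
As $\tmu=\int\mu_\theta\,d\tm$, it follows from (b),
\eqref{eq:weak-quadratic}, and Lemma~\ref{lem:entropy} that
\[
\calTbar_2(\mu\,|\,\tmu)\le D\int q^2\,d\tm
=D\int\frac{(g-1)_+^2}{\max\{1,g\}}\,dm\le2DH_1 .
\]

In both cases, (a) bounds the cost between $\mu$ and $\nu$ by
\[
\bigl(\sqrt{CH_0}+\sqrt{2DH_1}\bigr)^2\le(C+2D)\,H(\nu\,|\,\mu).
\]
This proves the theorem.\qed

\section{Proof of stability of \texorpdfstring{$\bfT_1$}{T1}}\label{sec:T1}

\begin{proof}[Proof of Theorem~\ref{thm:T1}]
Fix $\nu$ with $H(\nu\,|\,\mu)<\infty$ and keep the notation of
Section~\ref{sec:T2}. Convexity of $W_1$, the assumption, and Jensen's
inequality give $W_1(\nu,\tmu)\le\sqrt{2CH_0}$.

The measures $\mu$ and $\tmu$ share the part
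$\int\min\{1,g\}\,\mu_\theta\,dm$. Leave it in place, couple the remainders in
any way, and use $d(x,y)\le d(x,x_0)+d(y,x_0)$. This gives
\[
W_1(\tmu,\mu)\le\int B\,|g-1|\,dm .
\]
To bound this integral we prove a variant of the weighted Pinsker inequality of
Bolley and Villani~\cite{BV}. Let $t>N$ and $s\coloneqq B^2/t^2$. Young's
inequality $sg\le\psi(g)+e^s-1$, together with $s\le e^s-1$ and $\psi\ge0$,
yields
\[
\int s\max\{1,g\}\,dm\le H_1+\int(e^s-1)\,dm\le H_1+1 .
\]
The integral in Lemma~\ref{lem:entropy} is at most $2H_1$, and also at most
$\int|g-1|\,dm\le2$. Hence, by the Cauchy--Schwarz inequality,
\[
\Bigl(\int B\,|g-1|\,dm\Bigr)^2\le t^2(H_1+1)\cdot2\min\{H_1,1\}\le4t^2H_1 .
\]
Letting $t\downarrow N$, we conclude that
\[
W_1(\nu,\mu)^2\le\bigl(\sqrt{2CH_0}+\sqrt{4N^2H_1}\bigr)^2
\le2(C+2N^2)\,H(\nu\,|\,\mu).\qedhere
\]
\end{proof}

\appendix

\section{An example}\label{sec:example}

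We show that the factor $1+2M$ in Theorem~\ref{thm:T2} cannot be replaced by
$o(M)$ as $M\to\infty$. Nothing above depends on this.

For $\eta\in(0,1/3]$, let $\mu_0$ have density $1-2\eta$ on $[0,1]$ and $\eta$
on $(1,3]$. Let $\mu_1$ be its image under $x\mapsto3-x$, and let
$\mu=\frac12(\mu_0+\mu_1)$. Then $(1-2\eta)^2/\eta\le1+M\le1/\eta$, so
$M\to\infty$ as $\eta\to0$. The density of $\mu_0$ is nonincreasing on $[0,3]$,
so for smooth $h$,
\[
\Var_{\mu_0}h\le\int(h(x)-h(0))^2\,d\mu_0(x)
\le3\int\!\!\int_0^xh'(y)^2\,dy\,d\mu_0(x)\le9\int(h')^2\,d\mu_0 .
\]
By~\cite[Corollary~5.1]{BGL}, a Poincar\'e inequality implies the
transport--entropy inequality for the cost $\min\{|x-y|,|x-y|^2\}$, with a
constant depending only on the Poincar\'e constant. On $[0,3]$ this cost is at
least $|x-y|^2/3$. Thus $\mu_0$ and $\mu_1$ satisfy $\bfT_2$ with a constant
independent of $\eta$.

On the other hand, $\bfT_2$ implies the Poincar\'e inequality with the same
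constant~\cite[Section~7]{OV}. For $h(x)=\min\{\max\{x,1\},2\}$ we have
$\Var_\mu h\ge(1-\eta)/4$ and $\int(h')^2\,d\mu=\eta$. So the $\bfT_2$ constant
of $\mu$ is at least $(1-\eta)/(4\eta)\ge M/4$.

\end{document}
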